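# On the Separability Problem of Word Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A separator of two string constraints is a relation that contains every solution of the first and no solution of the second. Regular separators serve as interpolants in the verification of string programs. Their existence is undecidable for straight-line constraints with transducers, and decidability has been known for piecewise testable separators. We consider arbitrary word equations with regular constraints. Our first result is that separability by star-free, or equivalently first-order, relations is decidable in elementary time. Our second result covers all regular separators once their period is specified: given $m$, one can decide whether a separator of period $m$ exists, and compute one. Both results extend to recursion-free Horn clauses. Our third result is that star-free separability is EXPSPACE-hard, and thus strictly harder than satisfiability.

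## 1 Introduction

Programs assemble queries, file paths and web pages from strings, and checking that they do so safely leads to formulas over string variables. Two kinds of atoms form the core of these formulas: *word equations*, such as $xay=ybx$, and *membership constraints* $x\in L$ with $L$ regular. Satisfiability for this core is decidable [19, 26] and PSPACE-complete [9, 24]. Adding transducers makes it undecidable, unless formulas are restricted, for instance to the straight-line fragment [18]. Adding length constraints also makes it undecidable. This was recently announced by Li and by Gambhir, and proved again by Mansutti and Starchak [20].

A verifier needs more than the verdict that $\Psi_1\wedge\Psi_2$ is unsatisfiable. It needs an *interpolant*: a simple property of the shared variables that follows from $\Psi_1$ and contradicts $\Psi_2$ [21]. For strings, the natural candidates are Boolean combinations of membership constraints. In the terminology of formal languages, these are *regular separators*.

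Abdulla, Atig, Dave and Krishna [2] initiated the study of separability for string constraints. For straight-line constraints with transducers, they proved that regular separability is undecidable and that separability by piecewise testable languages is decidable. Piecewise testable languages are weak interpolants. In general they cannot say that a string starts with a quote, or that it contains a given keyword. This raises the question of whether expressive interpolants can be found algorithmically for word equations themselves.

In this paper, we answer this question positively for the full existential theory of word equations with regular constraints. There are no transducers, and there is no restriction on the shape of the equations. We show that separability by *star-free* relations is decidable in elementary time. These are the relations built from first-order definable languages.

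We then go beyond star-free separators by allowing them to count modulo a number $m$. Every regular relation has some period $m$, and the star-free relations are those of period 1. We show that separability with period $m$ is decidable when $m$ is part of the input (Theorem 13). The same holds for recursion-free Horn clauses (Theorem 12), which include sequence and tree interpolation [25]. Finally, we show that star-free separability is EXPSPACE-hard (Theorem 15).

Two constraints are inseparable when no admissible finite monoid can distinguish all their solutions. We therefore study systems with two kinds of equations. *Exact* equations must hold between words, and *approximate* equations need only hold in a finite monoid chosen by an adversary. We show that such a system decomposes into three systems of bounded size, each of which is simpler from the adversary's point of view. A greatest fixed point over the finitely many bounded systems then decides the problem.

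The decomposition stops when the adversary sees only lengths. This case requires care, since word equations with exact length constraints are undecidable. We settle it by a pumping lemma that keeps short variables fixed while it makes all long variables arbitrarily long.

We do not close the gap between our upper and lower bounds, and we make no claim about separability when no period is given. Two routine proofs are in the appendix.

**Related work.** For regular languages, star-free separability was decided by Henckell [14]; see also Place and Zeitoun [23]. Van Gool and Steinberg [12] treat separators with prescribed groups, which includes period $m$. For context-free languages, star-free separability is undecidable [15]. Solution sets of word equations are indexed languages [6], so their piecewise testable separability is decidable by [8, 30]. A semi-decision procedure for string interpolation appears in [1].

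Semigroup theory studies equations modulo a class of finite monoids [3, 4]. There, every equation is relaxed, whereas separability requires the equations inside each constraint to hold exactly. The two problems have different answers. The language $a^*$ separates $xa=ax$ from $x\in\Sigma^*b\Sigma^*$. Yet in any finite aperiodic monoid, $a^jba^j$ satisfies the relaxed equation for large $j$.

Our proofs use several earlier ideas. Removing the ends of variables and compressing the rest, while keeping the system small, comes from Jeż's recompression [16]. Pumping exponents through linear systems, and pumping cycles of equations, go back to [17] and [6, 16]. The induction on the size of a semigroup and then on the alphabet is Wilke's [29], and was used for separation in [23]. Lemma 9 is a form of the Rees extension used in [10]. Checking one word in several passes, as in Section 6, is in the spirit of [5].

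## 2 Preliminaries

**Notations.** The empty word is $\varepsilon$, and logarithms are in base 2. Maps defined on symbols are extended to morphisms, and a substitution fixes the symbols on which it is not defined. A function is *elementary* if it is computable and bounded by a tower of exponentials of fixed height.

**Periodic monoids.** Let $m\ge1$. A finite monoid $N$ is *$m$-periodic* if every $s\in N$ satisfies $s^{j+m}=s^j$ for some $j$. The equality then holds for all $j\ge|N|$. Submonoids and finite products of $m$-periodic monoids are $m$-periodic, and their subgroups have exponent dividing $m$. For $m>1$ we use Zelmanov's solution of the restricted Burnside problem, in its effective form.

**Theorem 1** ([28, 13]). *There is a computable function $\beta$ such that every finite group of exponent dividing $m$ that is generated by at most $r$ elements has at most $\beta(r,m)$ elements.*

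For $m=1$ the statement is trivial, and we take $\beta(r,1)=1$.

**String Constraints.** Let $\Sigma$ be a finite alphabet. A *word equation* is an equality between two words made of letters and variables. A *membership constraint* has the form $x\in\mathcal L(\mathcal A)$ for a nondeterministic finite automaton $\mathcal A$. A *string constraint* $\Psi(x_1,\dots,x_d)$ is a Boolean combination of such atoms, preceded by existential quantifiers. It defines a relation $\mathcal L(\Psi)\subseteq(\Sigma^*)^d$.

**Theorem 2** ([9, 24]). *Satisfiability of string constraints is decidable in polynomial space.*

**The Separability Problem.** A relation $R\subseteq(\Sigma^*)^d$ is *$m$-periodic* if there is a morphism $\eta$ from $\Sigma^*$ to an $m$-periodic monoid such that membership of $(u_1,\dots,u_d)$ in $R$ depends only on $(\eta(u_1),\dots,\eta(u_d))$.

The regular relations of [2] are the finite unions of products of regular languages. They are exactly the relations that are $m$-periodic for some $m$. The 1-periodic relations are the finite unions of products of star-free languages [27], or equivalently of first-order definable languages [22]. We call them *star-free*.

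The *$m$-periodic separability problem* asks, given $\Psi_1$ and $\Psi_2$ with the same free variables, whether some $m$-periodic $R$ satisfies
$$\mathcal L(\Psi_1)\subseteq R\qquad\text{and}\qquad R\cap\mathcal L(\Psi_2)=\emptyset .$$
For example, over $\{a\}$, the constraints $\exists y\,(x=yy)$ and $\exists y\,(x=yya)$ have such a separator exactly when $m$ is even.

A constraint is separable from the constraint *true* iff it is unsatisfiable. Hence neither unrestricted transducers nor length constraints can be added to our results.

## 3 From String Constraints to Systems

In this section, we put exact and approximate equations into a normal form. We then show how to bound the number of symbols in such a system, and how to cut one of its solutions into pieces. Fix $m\ge 1$ and a finite monoid $M$, which will represent the membership constraints.

**Systems.** A *system* $S$ consists of:

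- disjoint finite sets $C$ of *letters* and $X$ of *variables*;
- a *labelling* $\lambda:C\cup X\to M$;
- an equivalence on $C$ and an equivalence on $X$, both written $\approx$;
- a finite set of *definitions* $z=t$, where $z\in X$ and $t=xwy$ with $x,y\in X\cup\{\varepsilon\}$ and $w\in C^*$, and $t$ is neither empty nor a single variable.

A variable may have several definitions, and definitions may be circular. The $\approx$-classes of letters are called *colours*. We write $v(S)$ for the number of occurrences of variables in right sides, and $\ell(S)$ for the number of occurrences of letters in right sides.

A *solution* is a map $h:X\to C^+$ such that $\lambda(h(x))=\lambda(x)$ for every $x$, and $h(z)=h(t)$ for every definition $z=t$.

**Tests.** A *test* is a morphism $\eta:C^*\to N$ into an $m$-periodic monoid that is constant on each colour. An *$\eta$-solution* is a solution with $\eta(h(x))=\eta(h(y))$ whenever $x\approx y$.

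We write $u\equiv_k u'$ if no test with $|N|\le k$ distinguishes $u$ from $u'$. A *$k$-solution* is a solution with $h(x)\equiv_k h(y)$ whenever $x\approx y$. If one exists, $S$ is *$k$-solvable*.

The relation $\equiv_k$ is a congruence of finite index, and its quotient map is a test. So $S$ has an $\eta$-solution for every test $\eta$ iff it is $k$-solvable for every $k$. In this case we call $S$ *feasible*.

We use two simple facts. First, for $k\ge2$, the empty word is equivalent only to itself, as the test sending all letters to $0$ in $\{1,0\}$ shows. Second, $k$-solvability is decidable in time elementary in $k$, $|M|$ and the size of $S$: compute $C^*/{\equiv_k}$, try all classes for the variables, and apply Theorem 2.

A *linked constraint* is a string constraint together with a set of pairs of its free variables, called *links*. Give each letter of $\Sigma$ its own colour. The linked constraint is *$k$-solvable* if it has a solution in which linked variables have $\equiv_k$-equivalent values. It is *feasible* if this holds for all $k$.

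**Lemma 3.** *From a linked constraint one can compute, in elementary time, a monoid $M$ and finitely many systems such that the constraint is feasible iff one of the systems is.*

The proof is in Appendix A.

**Small systems.** Let $n\ge1$. A system is *$n$-bounded* if $v(S)\le n$ and $\ell(S)\le4n$. It then has at most $5n$ definitions, which involve at most $6n$ variables and $4n$ letters. Put
$$b=6n(|M|+1)+|M|\,2^{|M|}.$$
A system is *small* if it is $n$-bounded and has at most $b$ letters and at most $b$ variables. For fixed $n$ and $M$, there are finitely many small systems up to renaming.

**Lemma 4.** *From an $n$-bounded system $S$ one can delete letters and variables that occur in no definition, so as to obtain a small system $S^\circ$, called a core of $S$, with the following properties.*

1. *If $S$ is $k$-solvable, then so is $S^\circ$. This also holds if only the letters are deleted.*
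2. *If $\eta$ is a test for $S$ and $S^\circ$ has an $\eta$-solution, then so does $S$.*

*Proof.* We treat letters and variables separately, in the same way. Keep every symbol that occurs in a definition. In each class that contains such a symbol, also keep one symbol for each label occurring in the class.

Group the remaining classes by the set of labels that occur in them. Choose one class from each group, and keep one of its symbols for each of its labels. Altogether, at most $b$ letters and $b$ variables are kept.

Define a map $\rho$ that fixes the kept symbols. It sends any other symbol to a kept symbol with the same label, taken from its own class or from the class chosen for its group. Then $\rho$ preserves labels, fixes the definitions, and sends equivalent symbols to equivalent symbols.

For (1), apply $\rho$ to the letters in a $k$-solution. This gives a $k$-solution, because a test on the kept letters, composed with $\rho$, is a test on $C$. For (2), if $h$ is an $\eta$-solution of $S^\circ$, then $x\mapsto h(\rho(x))$ is one of $S$. ∎

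In particular, $S$ is feasible iff $S^\circ$ is.

### 3.1 Cutting a solution

Let $h$ be a solution of $S$ and let $P\subseteq C\times C$. We *cut* a nonempty word between consecutive letters $a,a'$ whenever $(a,a')\in P$. The resulting pieces are its *segments*. Those other than the first and the last are *inner*.

For each segment $\sigma$ of some $h(x)$, introduce a symbol $[\sigma]$ with label $\lambda(\sigma)$. If $h(x)$ has segments $\sigma_1,\dots,\sigma_j$, put
$$e(x)=\begin{cases}[\sigma_1]&\text{if }j=1,\\ [\sigma_1][\sigma_2]&\text{if }j=2,\\ [\sigma_1]\,x'\,[\sigma_j]&\text{if }j\ge3.\end{cases}$$
Here $x'$ is a new variable, which is named by the word $[\sigma_2]\cdots[\sigma_{j-1}]$ and carries the label of that word. Thus $x'=y'$ when $h(x)$ and $h(y)$ have the same sequence of inner segments.

We form two systems, leaving their equivalences unspecified for now.

- The *lower system* $S^\downarrow$ has letters $C$, and its variables are the symbols $[\sigma]$.
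- The *upper system* $S^\uparrow$ has as letters the symbols of inner segments, and its variables are the $x'$.

A word *reduces* to another if the second is obtained from the first by repeatedly replacing the right side of a definition by its left side.

**Lemma 5.** *The definitions of $S^\downarrow$ and $S^\uparrow$ can be chosen so that the following hold.*

1. *The map $[\sigma]\mapsto\sigma$ solves $S^\downarrow$. The map sending each $x'$ to the word that names it solves $S^\uparrow$.*
2. *For every definition $z=t$ of $S$, the word $e(t)$ reduces to $e(z)$ using the definitions of $S^\downarrow$ and $S^\uparrow$.*
3. *We have $v(S^\downarrow)\le v(S)$, $\ell(S^\downarrow)\le\ell(S)$ and $v(S^\uparrow)\le v(S)$. Moreover, $\ell(S^\uparrow)\le\kappa+2v(S)$, where $\kappa$ counts the occurrences of factors $aa'$ with $(a,a')\in P$ in the right sides of $S$.*
4. *Every symbol $[\sigma]$ in a definition of $S^\downarrow$ occurs in some $e(x)$ or in a definition of $S^\uparrow$.*

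*Proof.* Consider a definition $z=t$ with $t=xwy$, and let $r\le2$ be the number of variable occurrences in $t$. The *window* of $e(t)$ consists of the last symbol of $e(x)$, the word $w$, and the first symbol of $e(y)$. Absent variables contribute nothing.

The window begins and ends at a cut of $h(z)$ or at an end of $h(z)$. No symbol of the window spells a word containing a cut. So the cuts divide the window into factors $\gamma$, each of which spells a segment $\sigma$ of $h(z)$. Unless $\gamma$ is already the symbol $[\sigma]$, add the definition $[\sigma]=\gamma$ to $S^\downarrow$. These definitions have the required form. Together they use at most $r$ variables and $|w|$ letters on their right sides.

They reduce $e(t)$ to the list of segments of $h(z)$, in which the inner segments of $h(x)$ and $h(y)$ are abbreviated by $x'$ and $y'$. If $h(z)$ has at most two segments, this list is $e(z)$.

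Otherwise, removing the first and last symbols of the list leaves a nonempty word $t'=x'w'y'$. Here $x'$ and $y'$ may be absent, and the symbols of $w'$ come from the window. If $t'$ is a single variable, it is named by the same word as $z'$, so it equals $z'$. If not, add $z'=t'$ to $S^\uparrow$. This proves (1), (2) and (4).

It remains to bound $|w'|$. Suppose $w$ contains $\kappa_w$ cuts. The window is divided into at most $\kappa_w+r+1$ factors, which is at most $\kappa_w+2r$ if $r\ge1$. If $r=0$, the first factor does not contribute to $w'$. In both cases $|w'|\le\kappa_w+2r$. Summing over all definitions gives (3). ∎

Any solution $f$ of $S^\uparrow$ and any solution $g$ of $S^\downarrow$ *rebuild* the solution $x\mapsto g(f(e(x)))$ of $S$. Indeed, labels are preserved, and a reduction step does not change the image of a word under $g\circ f$.

We may also delete from $S^\uparrow$ letters that occur in none of its definitions. We then *restrict* $S^\downarrow$ to the symbols that are remaining letters of $S^\uparrow$ or occur in some $e(x)$. By (4), no definition is lost, and rebuilding is still possible.

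## 4 Systems with One Colour

When all letters have the same colour, a test sees only lengths. Equivalent variables must then have equal lengths, or else be long and have lengths congruent modulo $m$. We show that, beyond an elementary threshold, long variables can be made arbitrarily long.

We will freeze the short variables by treating their values as constants, and iterate the resulting bound. The dependence on $G$ in the next lemma is what keeps this iteration elementary.

**Lemma 6.** *There is an elementary function $c\ge 1$ with the following property. Let $S$ be a system with $|X|,\,v(S),\,|M|\le d$ and $\ell(S)\le G$, where $G\ge2$. Let $h$ be a solution. Then there are solutions $h^1,h^2,\dots$ such that $|h^j(x)|\to\infty$ for every variable $x$ with*
$$|h(x)|>2^{c(d)(\log G)^2}.$$

*Proof.* The equivalences play no role here. We cut $h$ repeatedly and then modify the pieces.

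**Phase 1: a sequence of systems.** We build systems $S_i$ with solutions $h_i$, and give their letters positive weights.

To *thin* a system, consider for each label the letters with that label that occur in no definition. Keep a heaviest one, and substitute it for the others in the solution. The result is still a solution, and the total weight of each variable's value has not decreased. Give weight 1 to the letters of $S$, and thin it to obtain $S_0$ and $h_0$.

Given $S_i$ and $h_i$, order the letters linearly, and let $P=\{(a,a'):a>a'\}$. After reversing the order if necessary, we have $\kappa\le\ell(S_i)/2$. Cut $h_i$, give each $[\sigma]$ the total weight of $\sigma$, and thin the upper system. This gives $S_{i+1}$ and $h_{i+1}$. Let $L_i$ be the restricted lower system. We call its variables the *segments of level $i$*.

Each $S_i$ has at most $d$ variables. By Lemma 5,
$$v(S_i)\le d\qquad\text{and}\qquad\ell(S_i)\le G/2^i+4d.$$
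Thinning leaves at most $\ell(S_i)+d$ letters. So $H=G+5d$ bounds both $\ell(S_i)$ and the number of letters of $S_i$.

For $i\ge\log G$, these two numbers are at most $5d+1$. Up to renaming, there are then at most $R$ possibilities for $S_i$, with $R$ elementary in $d$. Hence there are $p<q$ with $1\le p\le\lceil\log G\rceil+R$ such that $S_p$ and $S_q$ coincide up to renaming.

A solution of $S_p$, together with solutions of $L_0,\dots,L_{p-1}$, rebuilds a solution of $S$. Say that a variable $x$ of $S$ *survives* if its sequence $x,x',x'',\dots$ continues up to $S_p$.

**Phase 2: repeating the cycle.** Rebuild from $S_q$ down to $S_p$, using the original segments. After identifying $S_q$ with $S_p$, this defines a map $\Phi$ from the solutions of $S_p$ to themselves.

Every variable of $S_{i+1}$ is of the form $x'$, and $S_p$ and $S_q$ have equally many variables. So every variable of $S_p$ continues up to $S_q$. Rebuilding one level never shortens a word, and it adds a first and a last segment. Thus $\Phi$ increases the minimum length of a variable's value. In $\Phi^j(h_p)$, all variables have length at least $j$.

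**Phase 3: raising exponents.** Fix a level $i<p$. Each segment $\sigma$ of this level is a nondecreasing word, so it is determined by its *exponents* $|\sigma|_a$, the numbers of occurrences of each letter $a$. Call an exponent *large* if it exceeds
$$E=3H\,2^d\,d!.$$
We claim that, for every $j$, the system $L_i$ has a solution in which no exponent decreases, zero exponents remain zero, and every large exponent becomes at least $j$.

Fix a letter $a$. Counting its occurrences turns each definition of $L_i$ into a linear equation in the exponents of $a$. Treat an exponent as a constant if it is less than $|M|$, or if its segment has a definition with no variable on the right. These constants are at most $H$.

What remains is a system $A\mathbf y=\mathbf r$ of at most $d$ equations in the other exponents. The entries of $A$ have absolute value at most $2$, and those of $\mathbf r$ at most $3H$. By Cramer's rule, every vertex of the polyhedron $\{\mathbf y\ge0:A\mathbf y=\mathbf r\}$ has all coordinates at most $E$.

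The actual vector of exponents is a convex combination of vertices plus a vector $\delta\ge0$ with $A\delta=0$. So $\delta$ is positive at every large exponent. Since $A$ is integral, we can replace $\delta$ by a nonnegative integer vector in the kernel of $A$ with the same support. Add $j\,|M|!\,\delta$ to the exponents, and do the same for each letter $a$.

Labels are preserved, because only exponents of size at least $|M|$ change, and they change by multiples of $|M|!$. Each segment keeps its set of letters, so both sides of each definition remain nondecreasing words. They have the same exponents, and hence they are equal. This proves the claim.

**The last phase.** Let $h^j$ be rebuilt from $\Phi^j(h_p)$ and the solutions given by Phase 3. If $x$ survives, then $|h^j(x)|\ge j$.

Suppose $x$ does not survive. Its rebuilt value does not depend on the solution of $S_p$. It is obtained from at most two segments of each level $i<p$, by replacing each letter with the corresponding segment of the previous level, down to level $0$. With the original segments, this process gives a word of length at least $|h(x)|$, because thinning never lowers weights.

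If a segment used in this process has a large exponent, it is still used after Phase 3, and $|h^j(x)|\ge j$. Otherwise, every segment used has at most $HE$ letters, so
$$|h(x)|\le2p\,(HE)^p.$$
By the bounds on $p$, $H$ and $E$, this is at most $2^{c(d)(\log G)^2}$ for a suitable elementary $c$. ∎

**Lemma 7.** *There is a number $k_1$, elementary in $n$, $|M|$ and $m$, such that every small $k_1$-solvable system with at most one colour is feasible.*

*Proof.* Let $d=\max(b,m|M|)$, and define an increasing sequence by
$$t_0=2,\qquad t_{i+1}=2^{c(d)\,(\log(4n+bt_i))^2}.$$
We have $\log t_{i+1}\le c'(\log t_i)^2$ with $c'$ elementary in $d$. So $T=t_{b+1}+1$ is elementary. Put $k_1=T+m$.

Let $h$ be a $k_1$-solution. The monoid $\langle s\mid s^{T+m}=s^T\rangle$ is $m$-periodic and has $k_1$ elements. Sending every letter to $s$ is a test. Hence equivalent variables have equal lengths, or have lengths that are at least $T$ and congruent modulo $m$.

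There are at most $b$ variables, so some interval $(t_i,t_{i+1}]$ with $0\le i\le b$ contains none of their lengths. Call $x$ *short* if $|h(x)|\le t_i$, and *long* otherwise. Each class consists either of short variables of equal length, or of long variables with congruent lengths.

Add the definition $x=h(x)$ for every short $x$. Replace $M$ by $M\times\mathbb Z/m\mathbb Z$, so that labels also record the lengths in $h$ modulo $m$. Now apply Lemma 6 with $G=4n+bt_i$. We obtain solutions $h^j$ in which the short variables are unchanged, and the long variables tend to infinity in length while keeping their residues.

Let $\eta:C^*\to N$ be any test. It sends all letters to the same element. So $h^j$ is an $\eta$-solution as soon as every long variable has length at least $|N|$. ∎

## 5 Periodic Separability of String Constraints

We now treat systems with several colours. We first define a finite object that describes how to assemble a solution from solutions of three other systems, and show that every small feasible system admits one. We then decide feasibility, and finally return to separators.

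### 5.1 From one system to three

Let $S$ have at least two colours. Let $B_1$ be one of them, and let $B_2=C\setminus B_1$. A *decomposition of $S$ along $B_1$* consists of three systems $S_1,S_2,S_3$, with disjoint sets of variables $X_1,X_2,X_3$, and a map $e$, as follows.

- For $i=1,2$, the letters of $S_i$ are those of $B_i$, with their labels and colours.
- Each letter of $S_3$ is a word $y_1y_2\in X_1X_2$, with label $\lambda(y_1)\lambda(y_2)$. Two such letters have the same colour iff their components are equivalent.
- The systems $S_1,S_2,S_3$ are $n$-bounded, and each has at most $3b$ letters and $3b$ variables.
- The map $e$ sends each variable of $S$ to a nonempty word of length at most 5 over $X_1\cup X_2\cup X_3$.

We require three conditions.

- **(D1)** $\lambda(e(x))=\lambda(x)$ for every $x$.
- **(D2)** If $x\approx y$, then $e(x)$ and $e(y)$ have the same length, and at each position they carry equivalent variables of the same system.
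- **(D3)** For every definition $z=t$ of $S$, the word $e(t)$ reduces to $e(z)$ using the definitions of $S_1,S_2,S_3$. Here each letter of $S_3$ is read as a word of length two.

A system has finitely many decompositions up to renaming. They can be listed in elementary time, since reductions never lengthen a word.

**Lemma 8.** *Consider a decomposition of $S$, a test $\eta$ for $S$, and $\eta$-solutions $g_1,g_2$ of $S_1,S_2$. Then*
$$\eta_3(y_1y_2)=\eta\big(g_1(y_1)\,g_2(y_2)\big)$$
*defines a test for $S_3$. If $S_3$ has an $\eta_3$-solution, then $S$ has an $\eta$-solution.*

*Proof.* The map $\eta_3$ is constant on colours because $g_1$ and $g_2$ are $\eta$-solutions. Let $g_3$ be an $\eta_3$-solution. Define a substitution $g$ that agrees with $g_1$ on $X_1$ and with $g_2$ on $X_2$. For $y\in X_3$, obtain $g(y)$ by applying $g_1$ and $g_2$ to the word $g_3(y)$.

Then $g$ preserves labels and satisfies all definitions of the three systems. It also sends equivalent variables to words with the same image under $\eta$. By (D1), (D2) and (D3), the map $x\mapsto g(e(x))$ is an $\eta$-solution of $S$. ∎

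To construct decompositions, we cut with $P=B_2\times B_1$. Every segment then has the form $\sigma=\sigma^1\sigma^2$ with $\sigma^i\in B_i^*$. We call $\sigma^1$ and $\sigma^2$ its *parts*. Both parts of an inner segment are nonempty.

Fix $k\ge2$. The *type* of a segment is the pair of $\equiv_k$-classes of its parts. Let $\Delta$ be the finite set of types, viewed as an alphabet in which each letter has its own colour.

The *profile* of a word with one segment is the type of that segment. The profile of a word with several segments consists of the type of its first segment, the type of its last segment, and the $\equiv_k$-class in $\Delta^*$ of the sequence of types of its inner segments. The empty word has a profile of its own.

**Lemma 9.** *Having the same profile is a congruence on $C^*$, and its quotient map is a test.*

The proof is in Appendix B.

**Lemma 10.** *Let $S$ be small and feasible, with at least two colours. Along each colour, $S$ has a decomposition into three feasible systems.*

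*Proof.* It suffices to find, for each $k\ge2$, a decomposition into three $k$-solvable systems. One of the finitely many decompositions will then occur for infinitely many $k$.

By Lemma 9, $S$ has a solution $h$ in which equivalent variables have the same profile. Cut $h$ with $P=B_2\times B_1$, and apply Lemma 5.

**The system $S_3$.** Colour the letters of $S^\uparrow$ by their types. Declare two of its variables equivalent if the words naming them are $\equiv_k$-equivalent. Then $S^\uparrow$ is $k$-solvable.

Occurrences of pairs from $P$ cannot overlap, so $\kappa\le\ell(S)/2\le2n$. Hence $S^\uparrow$ is $n$-bounded. It has at most $b$ variables. Using Lemma 4, delete all but at most $b$ of its letters while preserving $k$-solvability. This gives $S_3$. The restricted lower system now has at most $3b$ variables.

**The systems $S_1$ and $S_2$.** For $i=1,2$, take a variable $\langle u\rangle$ for each nonempty word $u$ that is the part $\sigma^i$ of one of these at most $3b$ segments. Give it the label $\lambda(u)$, and put $\langle u\rangle\approx\langle u'\rangle$ iff $u\equiv_k u'$.

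Replace every symbol $[\sigma]$ by $\langle\sigma^1\rangle\langle\sigma^2\rangle$, omitting empty parts. Do so in the letters of $S_3$, in the words $e(x)$, and in the lower definitions.

The right side of a lower definition $[\sigma]=\gamma$ spells a word in $B_1^*B_2^*$. It therefore becomes $\gamma^1\gamma^2$, where $\gamma^i$ is a word over $B_i\cup X_i$ that spells $\sigma^i$. Unless $\gamma^i$ is empty or is the single variable $\langle\sigma^i\rangle$, add the definition $\langle\sigma^i\rangle=\gamma^i$ to $S_i$.

By Lemma 5(3), $S_i$ is $n$-bounded. The map $\langle u\rangle\mapsto u$ is a $k$-solution of it.

**The three conditions.** Condition (D1) holds by construction. Condition (D3) follows from Lemma 5(2), since each step in the lower system is simulated by at most one step in $S_1$ and one in $S_2$.

For (D2), let $x\approx y$, so that $h(x)$ and $h(y)$ have the same profile. Since $k\ge2$, the profile determines whether a word has one, two, or more segments. It also determines which parts of the first and last segments are empty. Corresponding nonempty parts are $\equiv_k$-equivalent.

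Finally, every test on the letters of $S^\uparrow$ factors through their types. So the words naming $x'$ and $y'$, when these variables exist, are $\equiv_k$-equivalent too. ∎

### 5.2 Deciding feasibility

**Theorem 11.** *Given $m$, a finite monoid $M$ and a system, one can decide whether the system is feasible. For $m=1$ this takes elementary time.*

*Proof.* Choose $n$ such that the system is $n$-bounded. By Lemma 4 we may assume that it is small. Put
$$k_0=\max\big(k_1,\ b\,\beta(b,m)+1\big).$$

Start with the set of all small $k_0$-solvable systems, up to renaming. Repeatedly delete a system if it has at least two colours and, along one of them, it has no decomposition whose three systems each have a core in the current set. Let $\mathcal W$ be the set that remains. This computation is effective, and it takes elementary time for $m=1$.

We claim that a small system is feasible iff it lies in $\mathcal W$. By Lemmas 10 and 4, no feasible system is ever deleted.

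Conversely, let $S\in\mathcal W$, let $\eta:C^*\to N$ be a test, and put $T=\eta(C^+)$. We show that $S$ has an $\eta$-solution. The proof is by lexicographic induction on the pair formed by $|T|$ and the number of colours, for all members of $\mathcal W$ and all tests simultaneously.

**Case 1: there is at most one colour.** Then $S$ is feasible by Lemma 7.

**Case 2: $\eta(a)T=T$ for every letter $a$.** Then $sT=T$ for all $s\in T$. A finite semigroup with this property is the direct product of a group and a right zero semigroup, that is, a semigroup satisfying $ss'=s'$ [7, §1.11].

Both factors are generated by at most $b$ elements. So the right zero factor has at most $b$ elements. The group has exponent dividing $m$, so it has at most $\beta(b,m)$ elements. Hence the monoid $\eta(C^*)$ has at most $k_0$ elements, and any $k_0$-solution of $S$ is an $\eta$-solution.

**Case 3: there are at least two colours, and $\eta(a)T\subsetneq T$ for some letter $a$.** Let $B_1$ be the colour of $a$. Since $S$ was not deleted, it has a decomposition along $B_1$ whose three systems have cores in $\mathcal W$.

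The cores of $S_1$ and $S_2$ have fewer colours than $S$, and $\eta$ maps their nonempty words into $T$. By induction and Lemma 4, there are $\eta$-solutions $g_1$ and $g_2$ of $S_1$ and $S_2$.

Let $\eta_3$ be the test of Lemma 8. For each letter $y_1y_2$ of $S_3$, the word $g_1(y_1)g_2(y_2)$ has length at least two and begins with a letter of colour $B_1$. Thus $\eta_3(y_1y_2)\in\eta(a)T$.

The set $\eta(a)T$ is a subsemigroup of $T$, and it is strictly smaller than $T$. So the induction hypothesis applies to the core of $S_3$ with the test $\eta_3$. By Lemma 4, $S_3$ has an $\eta_3$-solution. By Lemma 8, $S$ has an $\eta$-solution. ∎

### 5.3 From systems to separators

A *Horn clause* is a universally quantified implication
$$\Psi\wedge Q_1(\bar y_1)\wedge\dots\wedge Q_j(\bar y_j)\ \to\ \mathit{head}.$$
Here $\Psi$ is a string constraint, the $Q_i$ are predicate symbols, and the head is an atom $Q(\bar y)$ or *false*. We regard all variables of the atoms as free variables of $\Psi$.

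A finite set of clauses is *recursion-free* if the predicate symbols can be ordered so that the symbols in each body precede the symbol in its head. An *$m$-periodic model* interprets the symbols by $m$-periodic relations that make every clause true.

**Theorem 12.** *Given $m$ and a recursion-free set of Horn clauses, one can decide whether it has an $m$-periodic model, and compute one if it does. For $m=1$ the decision takes elementary time.*

*Proof.* A *derivation* is a finite tree labelled by clauses. Each node has one child for each atom in its body, and the head of that child has the same predicate symbol as the atom. A *refutation* is a derivation whose root has head *false*. As the clauses are recursion-free, there are finitely many derivations, and they can be listed in elementary time.

Each derivation gives a linked constraint. Take the conjunction of variable-disjoint copies of its constraints, and link the head tuple of each child, componentwise, to the corresponding tuple in its parent. We claim that an $m$-periodic model exists iff no refutation is feasible.

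Suppose a model exists. For some $k$, all its relations are closed under componentwise $\equiv_k$. In a $k$-solution of a refutation, induction from the leaves shows that every body tuple belongs to its relation. The root clause is then violated. So no refutation is $k$-solvable.

Conversely, suppose no refutation is feasible. Then there is a $k$ for which none is $k$-solvable. Interpret $Q$ as the set of tuples that are componentwise $\equiv_k$-equivalent to the root's head tuple in a $k$-solution of a derivation with head symbol $Q$.

These relations are $m$-periodic. If the body of a clause holds, we can attach $k$-solutions of derivations below it. Therefore clauses with a predicate head are true, and the bodies of clauses with head *false* never hold.

The claim, Lemma 3 and Theorem 11 give the decision procedure. If the answer is positive, search for $k$ and compute the relations using Theorem 2. ∎

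The separators of $\Psi_1$ and $\Psi_2$ are exactly the models of the two clauses
$$\Psi_1(\bar x)\to Q(\bar x),\qquad \Psi_2(\bar x)\wedge Q(\bar x)\to\mathit{false}.$$
This gives our main result.

**Theorem 13.** *Given $m\ge1$ and two string constraints, one can decide whether they have an $m$-periodic separator, and compute one if they do. Star-free separability of string constraints is decidable in elementary time.*

If $\Psi$ is quantifier-free, then $\neg\Psi$ is also a string constraint. The only possible separator of the two is $\mathcal L(\Psi)$ itself.

**Corollary 14.** *Given $m$ and a quantifier-free string constraint $\Psi$, one can decide whether $\mathcal L(\Psi)$ is $m$-periodic. In particular, one can decide whether $\Psi$ is equivalent to a Boolean combination of star-free membership constraints.*

## 6 Hardness of Star-Free Separability

Satisfiability of string constraints is in PSPACE. Separability is provably harder.

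**Theorem 15.** *Star-free separability of string constraints is EXPSPACE-hard, even with one free variable.*

*Proof.* We reduce from the following EXPSPACE-complete tiling problem [11]. The input consists of a set $\Theta$ of tiles, horizontal and vertical compatibility relations, an initial tile, a final tile, and a number $r$ in unary. The question is whether some rectangle with $2^r$ columns can be tiled compatibly, beginning with the initial tile and ending with the final one.

**Encoding.** A *cell* is a word $\alpha\theta c^j$, where $\alpha\in\{0,1\}^r$ is an address, $\theta\in\Theta$, and $c$ is a padding letter. The cell is *marked* if $j$ is odd. A *row* is a sequence of cells with addresses $0,\dots,2^r-1$ in order. A *table* is a nonempty sequence of rows that satisfies the horizontal, initial and final conditions.

Being a table is a conjunction of polynomially many membership constraints of polynomial size. For each address bit, one automaton checks that this bit is updated correctly from one cell to the next.

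Let $\Psi_1(x)$ say that $x$ is nonempty and that $x\,y\#=y\#\,x$ for some table $y$. Since $y\#$ is primitive, this means $x\in(y\#)^+$.

Let $\Psi_2(x)$ say that $x=y_0\#y_1\#\cdots y_{2^r-1}\#$, where each $y_a$ is a table with two properties. Its marked cells are exactly those with address $a$, and successive marked tiles are vertically compatible.

This too is a conjunction of polynomial size. It says that every $\#$-terminated block is a table with exactly one marked cell in each row. Within a block, successive marked cells have equal addresses and compatible tiles. From block to block, the marked address increases by one, from $0$ to $2^r-1$. All comparisons of addresses are checked bit by bit.

**Case 1: a tiling exists.** Given $k$, encode the tiling as a table $y$ in which every padding is $c^{2k}$. Then $x=(y\#)^{2^r}$ satisfies $\Psi_1$. For each $a$, add one $c$ to each cell with address $a$ in block $a$. The resulting word satisfies $\Psi_2$. For $m=1$ we have $c^{2k}\equiv_k c^{2k+1}$, so the two words are $\equiv_k$-equivalent. As $k$ was arbitrary, no star-free separator exists.

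**Case 2: no tiling exists.** For each address $a$, let $V_a$ be the language of words in which successive tiles preceded by the address $a$ are vertically compatible. This language is first-order definable. Hence so is
$$R=\{x:\text{for some }a,\text{ no block of }x\text{ belongs to }V_a\}.$$
Every table lies outside some $V_a$, so $R$ contains $\mathcal L(\Psi_1)$. In a solution of $\Psi_2$, block $a$ belongs to $V_a$ for every $a$. So $R$ is disjoint from $\mathcal L(\Psi_2)$. ∎

## 7 Examples

The first example is a program whose safety has a star-free interpolant but no piecewise testable one. The second illustrates a decomposition.

**Example 16.** Let $\Sigma=\{a,b,\#\}$. Consider the following program.

```
y := a nonempty input over {a,b}
x := one or more copies of (y + "#")
if x == "a" + u + "#b" + u + "#" for some u over {a,b}: error
```

The reachable values of $x$ and the erroneous values are described by
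$$\Psi_1(x)=\exists y\,\big(y\in\{a,b\}^+\wedge x\in\Sigma^+\wedge x\,y\#=y\#\,x\big),$$
$$\Psi_2(x)=\exists u\,\big(u\in\{a,b\}^*\wedge x=a\,u\,\#\,b\,u\,\#\big).$$
Neither language is regular, and the equation in $\Psi_1$ is not straight-line.

For $u=(ab)^j$, the words $au\#au\#$ and $au\#bu\#$ have the same scattered subwords of length at most $j$. The first satisfies $\Psi_1$ and the second satisfies $\Psi_2$. So there is no piecewise testable separator. The complement of $a\Sigma^*\#b\Sigma^*$ is a star-free separator.

**Example 17.** Let $B_1=\{a\}$ and $B_2=\{b\}$, and consider the definition $z=x\,a\,y$. We show the cuts of a solution by vertical bars:
$$h(x)=b\,|\,aab\,|\,a,\qquad h(y)=b\,|\,ab\,|\,abb\,|\,a,$$
$$h(z)=b\,|\,aab\,|\,aab\,|\,ab\,|\,abb\,|\,a.$$
Then
$$e(xay)=[b]\,x'\,[a]\,a\,[b]\,y'\,[a],\qquad e(z)=[b]\,z'\,[a].$$
The window $[a]\,a\,[b]$ contains no cut. It gives the lower definition $[aab]=[a]\,a\,[b]$, and the upper definition is $z'=x'\,[aab]\,y'$.

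After splitting segments into parts, $S_1$ receives $\langle aa\rangle=\langle a\rangle\,a$, and $S_2$ receives no definition. In $S_3$, the symbol $[aab]$ becomes the single letter $\langle aa\rangle\langle b\rangle$. None of the three systems has more variable occurrences on its right sides than the original.

## Appendix

### A Proof from Section 3 (Proof of Lemma 3)

We construct systems such that, for every $k\ge2$, the linked constraint is $k$-solvable iff one of the systems is. Since there are finitely many systems, the statement about feasibility follows.

Treat the quantified variables as additional unlinked variables, and push negations to the atoms. Replace negated membership constraints by complementing their automata. Replace each $U\ne V$ by the disjunction of
$$U=Vaz,\qquad V=Uaz,\qquad U=zaz_1\wedge V=za'z_2,$$
over all letters $a$ and, in the last case, all letters $a'\ne a$. The variables $z,z_1,z_2$ are fresh.

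Choose a conjunction of the disjunctive normal form, choose which variables are empty, and erase them. Discard the choice if an equation has exactly one empty side, if an empty variable violates a membership constraint, or if a link joins an empty variable to a nonempty one. The last case cannot occur in a $k$-solution for $k\ge2$. Remove the equations, membership constraints and links that have become trivial.

Introduce a variable for each letter and for each prefix of length at least two of a side of an equation. Specify these variables by definitions of the forms $z=a$ and $z=xy$. Each side of an equation is now named by a variable. Express the equation by identifying the two variables that name its sides.

Let $\lambda:\Sigma^*\to M$ be a morphism to a finite monoid that recognises all languages in the membership constraints. Choose labels for the variables that are consistent with those constraints. Give each letter its own colour, and let $\approx$ on the variables be the equivalence generated by the links.

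Each set of choices gives a system, and these systems have the required property. All steps take elementary time. ∎

### B Proof from Section 5 (Proof of Lemma 9)

There are finitely many profiles, and letters of the same colour have the same profile.

Let $u$ and $u'$ be nonempty words. Let $\sigma$ be the last segment of $u$, and $\tau$ the first segment of $u'$. There is a cut between $u$ and $u'$ iff both $\sigma^2$ and $\tau^1$ are nonempty. Since $k\ge2$, this is determined by the types of $\sigma$ and $\tau$.

If there is a cut, the sequence of types of $uu'$ is the concatenation of the two sequences. Otherwise, $\sigma$ and $\tau$ merge into a segment with parts $\sigma^1\tau^1$ and $\sigma^2\tau^2$, whose type is determined by theirs. In both cases, the profiles of $u$ and $u'$ determine that of $uu'$. So equality of profiles is a congruence.

It remains to show that $u^j$ and $u^{j+m}$ have the same profile for large $j$. If $u\in B_1^+\cup B_2^+$, both words are single segments. The claim then holds because $B_i^*/{\equiv_k}$ is $m$-periodic.

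Otherwise, $u$ contains letters from both sets. We can then write $u=u_1u_2$ so that $w=u_2u_1$ begins in $B_1$ and ends in $B_2$. There is a cut between any two consecutive copies of $w$, so the sequence of types of $w^j$ is the $j$-th power of the sequence of types of $w$.

Since $\Delta^*/{\equiv_k}$ is $m$-periodic, $w^j$ and $w^{j+m}$ have the same profile for large $j$. Finally, $u^{j+1}=u_1w^ju_2$, and equality of profiles is a congruence. Hence the claim holds for $u$ as well. ∎
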